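\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{The modular automorphisms of quotient modular curves:\\
a short proof of the Bars--Dalal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bars and Dalal that determines the modular automorphisms of every Atkin--Lehner quotient of $X_0(N)$ with $4,9\nmid N$. Conjugating three matrices and looking at their traces settles the case where $w_{25}$ is not in the quotient group. The remaining case, with its automorphisms of order $3$, is read off from the six points of $\mathbb{P}^1(\F_5)$.
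\end{abstract}

\section{Introduction}

The most accessible automorphisms of a modular curve are those induced by M\"obius transformations of the upper half plane. They are called \textbf{modular}. For the curve attached to a group $\Gamma$ they form the group $\cN(\Gamma)/\Gamma$, where $\cN(\Gamma)$ is the normalizer of $\Gamma$ in $\PSL_2(\R)$.

Let $N\in\N$. To each $m\|N$ (that is, $m\mid N$ and $(m,N/m)=1$) is attached an Atkin--Lehner involution $w_m$, with $w_1$ the identity. Write $\Gamma_0^*(N)=\langle\Gamma_0(N),w_m:m\|N\rangle$ and $B(N)=\Gamma_0^*(N)/\Gamma_0(N)$. The normalizer of $\Gamma_0(N)$ was found by Lehner and Newman \cite{LN} (see also \cite{AL}), and it is $\Gamma_0^*(N)$ when $4,9\nmid N$. Conway \cite{Con} later explained this through an action on a graph of lattices, the Big Picture.

For a subgroup $W\le B(N)$, the quotient curve $X_0(N)/W$ is attached to $\langle\Gamma_0(N),W\rangle$. Lang \cite{Lang} computed the normalizer of this group for square-free $N$. Bars and Dalal, who had found an automorphism of order $3$ of $X_0(275)/B(275)$ in \cite{BD25}, treated all $N$ with $4,9\nmid N$ in \cite[Theorems 1.1 and 1.2]{BD}. The purpose of this article is to give a simpler proof of their result, which consists of the following two statements.

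\begin{thm}[Theorem \ref{without} in text]\label{main1}
Let $4,9\nmid N$ and $W\le B(N)$ with $w_{25}\notin W$. Then $\cN(\langle\Gamma_0(N),W\rangle)=\Gamma_0^*(N)$.
\end{thm}

Put $\Upsilon_u=\smat{1}{0}{0}{1/u}$. When $N=25M$ with $5\nmid M$, put $B_k=\smat{Mk+1}{-k}{-M}{1}$ and $C_k=\smat{1}{k}{0}{1}$, let $0\le i,j\le4$ be given by $Mj\equiv2$ and $i\equiv-j\pmod5$, and set
\[
\sigma=\Upsilon_5^{-1}B_jC_0\Upsilon_5=\Upsilon_5^{-1}B_j\Upsilon_5,\qquad
\sigma'=\Upsilon_5^{-1}B_0C_i\Upsilon_5 .
\]

\begin{thm}[Theorem \ref{with} in text]\label{main2}
Let $4,9\nmid N$ and $W\le B(N)$ with $w_{25}\in W$.
\begin{enumerate}
\item If $\frac{m}{(25,m)}\not\equiv\pm1\pmod5$ for some $w_m\in W$, then $\cN(\langle\Gamma_0(N),W\rangle)=\Gamma_0^*(N)$.
\item Otherwise $\cN(\langle\Gamma_0(N),W\rangle)=\langle\Gamma_0^*(N),\sigma,\sigma'\rangle$, and the classes of $\sigma$ and $\sigma'$ modulo $\langle\Gamma_0(N),W\rangle$ are mutually inverse and of order $3$.
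\end{enumerate}
\end{thm}

The proof in \cite{BD} places the normalizer in a conjugate of an Atkin--Lehner group of lower level, using the Big Picture and an induction on the involutions $w_{u^2}\in W$. It then cuts this group down by congruences at each prime, with a separate analysis at $5$ and a search through coset representatives.

Our proof rests on the fact that conjugation preserves traces, while a matrix representing $w_m$ has trace in $\sqrt m\,\Z$. We apply this to two unipotent matrices and to a matrix whose diagonal is congruent to $(2,\frac12)$. The identities $2-\frac12=\frac32$ and $2+\frac12=\frac52$ show why only the primes $2$, $3$ and $5$ can be exceptional. This gives Theorem \ref{main1} for all $W$ at once, and reduces Theorem \ref{main2} to finding the normalizers of two subgroups of $\PGL_2(\F_5)$. The only background needed is the multiplication rule for Atkin--Lehner matrices. In particular, the normalizer of $\Gamma_0(N)$ is not assumed known.

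Several ingredients come from earlier work. Conjugating unipotent matrices to get integrality conditions is the classical approach to such normalizers. The treatment closest to ours is that of Zemel \cite{Ze}, for the groups between $\Gamma_1(N)$ and $\Gamma_0(N)$. He also bounds denominators by differences of diagonal entries \cite[Lemmas 2.1 and 2.4]{Ze}, and our Lemma \ref{criterion} is a variant of \cite[Remark 1.8 and Proposition 2.3]{Ze}. The conjugation by $\Upsilon_u$ and the matrices $\sigma,\sigma'$ are taken from \cite{BD}, where, following \cite{Lang}, cosets are also told apart by the irrationality of $\sqrt m$. Lemma \ref{finite} amounts to the well-known fact that the normalizer of a split Cartan subgroup of $\PGL_2(\F_5)$ has index $3$ in a copy of $S_4$. Normalizers in finite matrix groups are used by Dose, Lido and Mercuri \cite{DLM} to describe the automorphisms of Cartan curves of large level, which include $X_0(n^2)/B(n^2)$.

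In the last section we note that the proof also gives the structure of the modular automorphism group.

\section{Traces in quotient modular groups}

In this section we show that an element of the normalizer lies in $\Gamma_0^*(N)$ or in a fixed conjugate of $\Gamma_0^*(N/25)$. Throughout the paper, subgroups of $\PSL_2(\R)$ are identified with their preimages in $\SL_2(\R)$.

\subsection{The Atkin--Lehner matrices}

For $n\in\N$ and $e\|n$, the matrices representing $w_e$ at level $n$ form the set
\begin{equation}\label{AL}
A_e(n)=\Bigl\{\frac1{\sqrt e}\mat{ex}{y}{nz}{et}\in\SL_2(\R):\ x,y,z,t\in\Z\Bigr\}.
\end{equation}
Recall (cf.\ \cite{AL}) that these sets are the cosets of $A_1(n)=\Gamma_0(n)$ in $\Gamma_0^*(n)$, and that $A_e(n)A_f(n)=A_{ef/(e,f)^2}(n)$. Thus $B(n)$ is abelian, and every group between $\Gamma_0(n)$ and $\Gamma_0^*(n)$ is normal in $\Gamma_0^*(n)$.

\begin{lem}\label{criterion}
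Let $n\in\N$ and $g=\smat{a}{b}{nc}{d}\in\SL_2(\R)$. If $a^2$, $d^2$, $nb^2$, $nc^2$, $ab$ and $cd$ are integers, then $g\in\Gamma_0^*(n)$.
\end{lem}

\begin{proof}
Both $(ad)^2=a^2\cdot d^2$ and $(ad-1)^2=nb^2\cdot nc^2$ are integers. Subtracting, we see that $ad$ is rational, and so it is an integer. Since $(ad,ad-1)=1$, each of $a^2,d^2$ is coprime to each of $nb^2,nc^2$. Now consider the identities
\[
a^2\cdot nb^2=n(ab)^2,\qquad d^2\cdot nc^2=n(cd)^2 .
\]
By the first, $n$ is the product of the coprime integers $e=(n,a^2)$ and $f=(n,nb^2)$. As $(e,nc^2)=(f,d^2)=1$, the second gives $e\mid d^2$ and $f\mid nc^2$. Dividing by $ef$ we get
\[
(a^2/e)\cdot eb^2=(ab)^2,\qquad (d^2/e)\cdot ec^2=(cd)^2 .
\]
In each product the two factors are coprime non-negative integers, so all four factors are squares. Hence $a,d\in\sqrt e\,\Z$ and $b,c\in\frac1{\sqrt e}\Z$, which means that $g\in A_e(n)$.
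\end{proof}

\subsection{Towards the normalizer of $\langle\Gamma_0(N),W\rangle$}

From now on $4,9\nmid N$, $W\le B(N)$ and $G=\langle\Gamma_0(N),W\rangle=\bigcup_{w_m\in W}A_m(N)$.

\begin{prop}\label{key}
For every $g\in\cN(G)$ there is $u\in\{1,5\}$ such that $u^2\|N$, $w_{u^2}\in W$ and $\Upsilon_ug\Upsilon_u^{-1}\in\Gamma_0^*(N/u^2)$.
\end{prop}

\begin{proof}
Let $h$ be the largest integer with $h^2\mid N$. Then $(h,6)=1$, and $q^2\mid N$ implies $q\mid h$. Write $g=\smat{a}{b}{Nc}{d}$ with $a,b,c,d\in\R$. For $\gamma=\smat{x}{y}{Nz}{t}\in\Gamma_0(N)$ we have
\begin{equation}\label{conj}
g\gamma g^{-1}=\mat{*}{y'}{Nz'}{*},\qquad
\begin{aligned}
y'&=a^2y-Nb^2z-(x-t)ab,\\
z'&=d^2z-Nc^2y+(x-t)cd.
\end{aligned}
\end{equation}
This matrix lies in $A_m(N)$ for some $w_m\in W$, so its trace $x+t$ lies in $\sqrt m\,\Z$. If $x+t\ne0$, then $m$ is the square of a positive integer $u$ (depending on $\gamma$), and \eqref{AL} gives
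\begin{equation}\label{trace}
w_{u^2}\in W,\qquad u\mid(x+t,h),\qquad uy',\,uz'\in\Z .
\end{equation}

First take $\gamma=\smat1101$ and $\gamma=\smat10N1$. In both cases $u\mid(2,h)=1$, so $y'$ and $z'$ are integers. This says that
\begin{equation}\label{squares}
a^2,\ Nc^2,\ Nb^2,\ d^2\in\Z .
\end{equation}

Since $h$ is odd, there is a positive integer $x\equiv2\pmod h$ coprime to $N$. Choose $t>x$ with $xt\equiv1\pmod N$, take $\gamma=\smat{x}{1}{xt-1}{t}$, and let $u$ be the integer attached to this $\gamma$. From $2t\equiv1\pmod h$ we get
\[
2(x+t)\equiv5,\qquad 2(x-t)\equiv3\pmod h .
\]
Hence $u\mid5$ and $(x-t,h)=1$. Let $r$ be either $ab$ or $cd$. By \eqref{conj}, \eqref{trace} and \eqref{squares} we have $(x-t)ur\in\Z$, and in particular $r$ is rational. By \eqref{squares} we have $Nr^2\in\Z$, so the square of the denominator of $r$ divides $N$, and $hr\in\Z$. As $(x-t,h)=1$, it follows that $ur\in\Z$. Together with \eqref{squares}, this shows that
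\[
\Upsilon_ug\Upsilon_u^{-1}=\mat{a}{ub}{n\cdot uc}{d},\qquad n=N/u^2,
\]
satisfies the hypotheses of Lemma \ref{criterion}.
\end{proof}

\section{Exact normalizer of $\langle\Gamma_0(N),W\rangle$}

\subsection{Exact normalizer when $w_{25}\notin W$}

\begin{thm}\label{without}
If $w_{25}\notin W$, then $\cN(G)=\Gamma_0^*(N)$.
\end{thm}

\begin{proof}
The group $G$ is normal in $\Gamma_0^*(N)$, and only $u=1$ can occur in Proposition \ref{key}.
\end{proof}

\subsection{Exact normalizer when $w_{25}\in W$}

Now let $w_{25}\in W$, so that $N=25M$ with $5\nmid M$. For a set $S$ of matrices write $\tilde S=\Upsilon_5S\Upsilon_5^{-1}$. If $g\in A_e(M)$, then $\sqrt e\,g$ is an integral matrix of determinant $e$, which is prime to $5$. Reducing it modulo $5$ defines a homomorphism
\[
\rho:\Gamma_0^*(M)\longrightarrow\PGL_2(\F_5).
\]
We view $\PGL_2(\F_5)$ as the group of M\"obius transformations of $\mathbb P^1(\F_5)$, and write $\cN_5(P)$ for the normalizer of a subgroup $P$ in it. Put
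\[
D=\{\zeta\mapsto\lambda\zeta^{\pm1}:\lambda\in\F_5^\times\},\qquad
V=\{\zeta\mapsto\lambda\zeta^{\pm1}:\lambda=\pm1\}.
\]
The group $D$ consists of the classes of diagonal and antidiagonal matrices, and it is the stabilizer of the set $\{0,\infty\}$. Its subgroup $V$, of index $2$, consists of the elements whose determinant is a square, that is, $\pm1$.

For $e\|M$, the sets $\tilde A_e(N)$ and $\tilde A_{25e}(N)$ consist of the matrices of determinant $1$ of the respective forms
\[
\frac1{\sqrt e}\mat{ex}{5y}{5Mz}{et}\quad\text{and}\quad
\frac1{\sqrt e}\mat{5ex}{y}{Mz}{5et},\qquad x,y,z,t\in\Z .
\]
Their union is therefore $A_e(M)\cap\rho^{-1}(D)$. Let $E=\{m/(25,m):w_m\in W\}$, so that $W=\{w_e,w_{25e}:e\in E\}$, and let $H=\bigcup_{e\in E}A_e(M)$. Then $H$ is a normal subgroup of $\Gamma_0^*(M)$ containing $\Gamma_0(M)$, and
\begin{equation}\label{dict}
\tilde\Gamma_0^*(N)=\rho^{-1}(D),\qquad \tilde G=H\cap\rho^{-1}(D).
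\end{equation}

\begin{lem}\label{reduce}
Let $P=\rho(\tilde G)$. Then $\cN(\tilde G)=\rho^{-1}(\cN_5(P))$. Moreover $P=V$ if $e\equiv\pm1\pmod5$ for all $e\in E$, and $P=D$ otherwise.
\end{lem}

\begin{proof}
By Proposition \ref{key} (and \eqref{dict}, when $u=1$) we have $\cN(\tilde G)\subseteq\Gamma_0^*(M)$. By \eqref{dict} we have $P\subseteq D$ and $\tilde G=H\cap\rho^{-1}(P)$. Since $H$ is normal, an element $g\in\Gamma_0^*(M)$ normalizes $\tilde G$ if and only if $\rho(g)$ normalizes $P$. This is the first claim.

The reductions of $\smat1101,\smat10M1\in H$ generate $\SL_2(\F_5)$, so $V\subseteq\rho(H)\cap D=P$. The second claim follows, because the elements of $\tilde A_e(N)\cup\tilde A_{25e}(N)$ map to classes of determinant $e$.
\end{proof}

\begin{lem}\label{finite}
The element $s=\rho(B_j)$ has order $3$, and
\[
\cN_5(D)=D,\qquad \cN_5(V)=D\sqcup sD\sqcup s^2D .
\]
\end{lem}

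\begin{proof}
We have $s(\zeta)=(3\zeta-j)/(1-M\zeta)$, with $Mj=2$ in $\F_5$. Pass to the coordinate $\xi=M\zeta$. The descriptions of $D$ and $V$ do not change, since $M^2=\pm1$, and $s$ becomes
\[
s(\xi)=2\,\frac{\xi+1}{\xi-1},\qquad\text{the permutation}\quad(\infty,\,2,\,1)(0,\,-2,\,-1).
\]
So $s$ has order $3$. It normalizes $V$, because $s(1/\xi)=-s(\xi)$ and $s(-\xi)=-1/s(\xi)$.

The normalizer of a permutation group permutes its orbits. The orbits of $D$ are $\{0,\infty\}$ and $\F_5^\times$, which have different sizes. Hence $\cN_5(D)$ stabilizes $\{0,\infty\}$ and equals $D$. The orbits of $V$ are $\{0,\infty\}$, $\{\pm2\}$ and $\{\pm1\}$. They are permuted cyclically by $s$, and the stabilizer of the first one in $\cN_5(V)$ is $D$. This gives the formula for $\cN_5(V)$.
\end{proof}

\begin{thm}\label{with}
Let $w_{25}\in W$.
\begin{enumerate}
\item If $\frac{m}{(25,m)}\not\equiv\pm1\pmod5$ for some $w_m\in W$, then $\cN(G)=\Gamma_0^*(N)$.
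\item Otherwise $\cN(G)=\bigsqcup_{k=0}^2\sigma^k\,\Gamma_0^*(N)=\langle\Gamma_0^*(N),\sigma,\sigma'\rangle$, and the classes of $\sigma$ and $\sigma'$ in $\cN(G)/G$ are mutually inverse and of order $3$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{reduce} and \ref{finite}, the group $\cN(\tilde G)$ is $\rho^{-1}(D)$ in the first case and $\bigsqcup_{k=0}^2B_j^k\,\rho^{-1}(D)$ in the second. Conjugating back and using \eqref{dict}, we find that $\cN(G)$ is $\Gamma_0^*(N)$ and $\bigsqcup_{k=0}^2\sigma^k\,\Gamma_0^*(N)$ respectively. Finally, $B_j^3$ and $B_j\cdot B_0C_i$ lie in $\Gamma_0(M)\cap\rho^{-1}(D)\subseteq\tilde G$, because $s^3=1$ and
\[
B_j\cdot B_0C_i\equiv\mat{3}{-j}{-M}{1}\mat{1}{-j}{-M}{3}\equiv\mat{0}{-j}{-2M}{0}\pmod5 .
\]
Thus $\sigma^3$ and $\sigma\sigma'$ lie in $G$, whereas $\sigma\notin G$ since $s\notin D$.
\end{proof}

\section{On the modular automorphisms of order $3$ of $X_0(N)/W$}

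Outside case 2 of Theorem \ref{with}, the modular automorphism group of $X_0(N)/W$ is $B(N)/W$. In that case it has the following structure.

\begin{cor}
In case 2 of Theorem \ref{with} we have $\cN(G)/G\cong\Z/3\Z\rtimes(B(N)/W)$, where $\sigma$ generates $\Z/3\Z$. The class of $w_m$ commutes with $\sigma$ if $\frac m{(25,m)}\equiv\pm1\pmod5$, and inverts $\sigma$ otherwise.
\end{cor}

\begin{proof}
The group $\cN_5(V)/V$ has order $6$. On the three orbits of $V$, the element $s$ acts as a $3$-cycle and the elements of $D\setminus V$ act as a transposition, so this group is $S_3$. Let $w\in\tilde A_m(N)$, and let $\varepsilon$ be the Legendre symbol of $m/(25,m)$ modulo $5$. Then $\rho(w)$ lies in $V$ if $\varepsilon=1$ and in $D\setminus V$ if $\varepsilon=-1$. In both cases $wB_jw^{-1}B_j^{-\varepsilon}\in\Gamma_0(M)\cap\rho^{-1}(V)\subseteq\tilde G$. The result now follows from Theorem \ref{with}.
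\end{proof}

For example, the modular automorphism group of $X_0(175)/\langle w_{25}\rangle$ is $S_3$, and that of $X_0(275)/\langle w_{25}\rangle$ is $\Z/6\Z$. The order of the latter agrees with the machine computation reported in \cite[\S4]{BD}.

\end{document}
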